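\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{WHAT A WIDE ACCEPTANCE SEES OF THE QCD CRITICAL POINT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical mode of QCD is a conserved density. The familiar enhancement of
event-by-event fluctuations by the square of the correlation length therefore
disappears in an acceptance wide compared with the diffusion length. We
calculate the signal which remains. To first order in dissipation, we obtain
the generating functional of all cumulants of the entropy carried by any part
of a relativistic fluid, for an arbitrary smooth flow. Besides the known
diffusion term, it contains a term which survives a wide acceptance and a late
freeze-out. This term is governed by the derivative of the entropy produced by
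the critical modes with respect to the entropy per baryon. For Gaussian
critical modes we prove that the produced entropy decreases as the trajectory
is shifted away from the critical point, whatever the speed of the passage,
and we solve a parabolic passage in closed form. For a narrow critical region,
the variance has a dip on the crossover side. We give the corresponding
formula for the fluctuations of the pion transverse momentum. It includes the
finite time restriction and does not contain the $\sigma\pi\pi$ coupling.
\end{abstract}

\section{Introduction}

Stephanov, Rajagopal and Shuryak proposed to find the QCD critical point
through a nonmonotonic dependence of event-by-event fluctuations on the
collision energy \cite{Raj,SRS}. Their central observable is
$F=\langle N\rangle v_{\rm ebe}^2(p_T)/v_{\rm inc}^2(p_T)$, which compares the
event-by-event variance of the mean pion transverse momentum with the
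inclusive variance. For direct pions in equilibrium with a sigma field of
correlation length $\xi$, they found that $F$ is multiplied by
\be\label{old}
F_\sigma=1+0.35\left(\frac{G}{300\ {\rm MeV}}\right)^2
\left(\frac{\xi}{6\ {\rm fm}}\right)^2 ,
\ee
where $G$ is the $\sigma\pi\pi$ coupling. The finite lifetime of the fireball
entered through a rough estimate of the largest attainable $\xi$.

Each ingredient has since been refined. Critical slowing down limits $\xi$ to
$2$--$3$ fm \cite{BR}. Higher cumulants are more sensitive than the variance
\cite{Ste} and retain a memory of the evolution \cite{MVY}. Maximum entropy
freeze-out expresses the couplings through the equation of state \cite{ME}.
Most important for us, the slow mode is conserved \cite{SonSte}: it is the
entropy per baryon, $m=s/n$. Its two-point function is evolved in Hydro+
\cite{SY}. Evolution equations are also known for its non-Gaussian correlators
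\cite{ABSY}, and recently for three-point functions involving the other
hydrodynamic modes \cite{ABS}. Ref.~\cite{review} reviews this program and
identifies the out-of-equilibrium evolution as its main open problem.

In the equations used to evolve the critical signal, fluctuations of $m$ with
wave number $Q$ relax at a rate proportional to $Q^2$. The enhancement
(\ref{old}) thus never reaches the longest wavelengths \cite{cons}, and the
predicted signal vanishes as the acceptance becomes wide. Does the critical
point leave any trace in such an acceptance?

It does, because $m$ is conserved only in ideal flow. A fluid element which
passes near the critical point produces an entropy $w(m)$ per baryon, and $w$
depends sharply on $m$, since $m$ decides how close the element comes. The map
$m\to m+w(m)$ stretches or compresses the fluctuations which were present
initially, however long their wavelength. We shall find that the variance
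$C_2$ of the entropy carried by a given number of baryons changes by
\be\label{intro}
\frac{\delta C_2}{C_2}=2\,\frac{\partial w}{\partial m}+\frac{w_2}{c}\ .
\ee
Here $w_2$ is the variance of the produced entropy and $c$ is the initial
isobaric heat capacity, both per baryon.

Equation (\ref{intro}) is a special case of our main result, Eqs.~(\ref{D}),
(\ref{master}) and (\ref{masterc}). These give all cumulants for any smooth
flow, and they include the diffusion term. We then prove the inequalities
(\ref{ineq}), which control the sign of (\ref{intro}) however far from
equilibrium the critical modes are driven. The outcome for pions is
Eq.~(\ref{Fnew}), which replaces (\ref{old}) in a wide acceptance.

Several of the ideas we use have a history. The critical growth of the bulk
viscosity is well known \cite{bulk,SY}, as is its effect on {\em mean}
multiplicities \cite{mean}. Hydrodynamic noise in Bjorken flow was treated in
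Ref.~\cite{KMS}, and the noise due to a critical heat conductivity in
Ref.~\cite{KT}. Hirano, Kurita and Murase studied the fluctuations of the
entropy produced from a fixed initial state \cite{HKM}; this is the
noncritical counterpart of $w_2$. A combination of stretching and noise like
(\ref{intro}) governs the energy variance of driven isolated systems
\cite{BDKP}. The response of the entropy to initial fluctuations was proposed
as a signal of deconfinement in Ref.~\cite{GGM}. Work statistics of driven
oscillators and of critical fields are studied in Ref.~\cite{work}. To our
knowledge the generating functional, the inequalities (\ref{ineq}) and the
resulting critical signal are new.

We make three assumptions throughout. First, the acceptance contains many
baryons and is wide compared with both the diffusion length and the wavelength
of the critical modes. Second, dissipation changes the flow only slightly, so
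that we may work to first order in it. This does not require the critical
modes to be near equilibrium. Third, freeze-out occurs outside the critical
region, after the modes responsible for $w$ have relaxed. The general formulae
are derived within fluctuating hydrodynamics under these assumptions. The
statements about Gaussian modes are exact for that model. A scaling exponent
in Section 3 and the numbers in Section 4 are only estimates, and are labelled
as such.

\section{Noncritical Entropy Fluctuations in Heavy Ion Collisions}

We begin with a fluid whose dissipation is described by a heat conductivity
$\kappa$ and viscosities $\eta$ and $\zeta$, all arbitrary functions of the
local state. We find that no hierarchy of correlators needs to be solved. All
cumulants of the entropy follow from one integral over an {\em ideal} flow.

We define the velocity by the baryon current $nu^\mu$ and use the signature
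$(-+++)$. We write $\Delta^{\mu\nu}$ for the projector orthogonal to $u$ and
$\nabla$ for the projected gradient. The stress tensor is the ideal one plus
$q^\mu u^\nu+q^\nu u^\mu+\pi^{\mu\nu}+\Pi\Delta^{\mu\nu}$. The mean values of
the fluxes are
\be
q_\mu=\kappa T h_\mu ,\qquad \pi_{\mu\nu}=-2\eta\sigma_{\mu\nu},\qquad
\Pi=-\zeta\theta ,
\ee
where $h_\mu=-\nabla_\mu\ln T-u\cdot\partial u_\mu$, $\sigma_{\mu\nu}$ is the
shear tensor and $\theta=\partial\cdot u$. The three fluxes also contain
independent Gaussian white noises, of strengths $2\kappa T^2$, $4\eta T$ and
$2\zeta T$ times the appropriate projectors \cite{KMS}. We use these relations
only perturbatively, so the instabilities of first order hydrodynamics play no
role.

The conservation laws imply that the entropy current $s^\mu=su^\mu+q^\mu/T$
obeys $T\,\partial\cdot s=q\cdot h-\pi^{\mu\nu}\sigma_{\mu\nu}-\Pi\theta$ in
each event. Let $\lambda$ be any weight attached to the fluid elements, so
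that $u\cdot\partial\lambda=0$. Then
\be\label{balance}
\partial_\mu(\lambda s^\mu)=\frac1T\left[q\cdot(\nabla\lambda+\lambda h)
-\lambda\,(\pi^{\mu\nu}\sigma_{\mu\nu}+\Pi\theta)\right].
\ee
We denote by $S[\lambda]$ the flux of $\lambda s^\mu$ through a hypersurface.
When no heat crosses the surface, $S[\lambda]=\int dB\,\lambda m$, with $dB$
the element of baryon number. We want
${\cal W}[\lambda]=\ln\langle e^{S[\lambda]}\rangle$ at freeze-out.

The right side of (\ref{balance}) is linear in the fluxes. By It\^o's formula,
the increment of $\langle e^{S}\rangle$ is $\langle e^{S}\,dD\rangle$, where
$dD$ is the mean of the increment of $S$ plus half its variance. (Other
ordering prescriptions differ by loop terms. Their cutoff dependence is
absorbed in the equation of state and the transport coefficients. The
important finite loop is the subject of Section 3.) For the heat flux, the
mean is $\kappa\,h\cdot(\nabla\lambda+\lambda h)$ and half the variance is
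$\kappa(\nabla\lambda+\lambda h)^2$. For the viscous stresses, they are
$\lambda$ and $\lambda^2$ times
$(2\eta\sigma^{\mu\nu}\sigma_{\mu\nu}+\zeta\theta^2)/T$. Hence
\be\label{D}
D=\int d^4x\left\{\kappa\,(\nabla\lambda+\lambda h)\cdot
\big(\nabla\lambda+(1+\lambda)h\big)
+\lambda(1+\lambda)\,
\frac{2\eta\sigma^{\mu\nu}\sigma_{\mu\nu}+\zeta\theta^2}{T}\right\}.
\ee
This bilinear form is familiar from the effective action of dissipative fluids
\cite{CGL}.

Since $D$ is already of first order in dissipation, we may evaluate
$\langle e^S dD\rangle$ on ideal flows. On an ideal flow $S[\lambda]$ keeps its
initial value $S_0[\lambda]$, for every choice of $\lambda$. The change of the
generating functional between the initial time and freeze-out is therefore
\be\label{master}
\delta{\cal W}[\lambda]=
\frac{\langle e^{S_0[\lambda]}D\rangle}{\langle e^{S_0[\lambda]}\rangle}\ .
\ee
The average is over initial conditions, whose distribution is so far
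arbitrary. For a large number of baryons, the reweighted distribution is
concentrated at its saddle point. Then $D$ is needed only on the ideal flow
which starts there.

Suppose now that the initial fluctuations are thermal, at temperature $T_0$
and pressure $p_0$. An element with energy $e(m,n)$ per baryon has the weight
$\exp\{dB\,[m-(e+p_0/n)/T_0]\}$. We multiply this by $e^{\lambda m\,dB}$ and
maximize, using $de=T\,dm-p\,d(1/n)$. The velocity is unchanged, and
\be\label{tilt}
T=(1+\lambda)\,T_0,\qquad p=p_0 .
\ee
Thus {\em $\delta{\cal W}[\lambda]$ is the integral (\ref{D}) over the ideal
flow with the initial condition (\ref{tilt}).}

To extract cumulants we replace $\lambda$ by $\lambda f$, where $f$ describes
the acceptance, and expand in the number $\lambda$. We write
$B_j=\int dB\,f^j$. For uniform initial conditions, the initial cumulants of
$S[f]$ are $C_j=B_jT_0^{j-1}\partial^{j-1}m/\partial T_0^{j-1}$. In particular
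$C_2=B_2c$, with $c=T_0\,\partial m/\partial T_0$. Here and below, derivatives
with respect to $T_0$ or $m$ are taken at fixed $p_0$.

There are two checks. In a fluid at rest, (\ref{tilt}) is a static ideal
solution with $h=-\nabla\lambda/(1+\lambda)$. Then $D=0$, so all equilibrium
cumulants are stationary, as they must be.

Next, consider Bjorken flow and a mode $f$ whose wavelength is short compared
with the sound horizon. The perturbation $\delta m=\lambda cf$ then evolves at
uniform pressure. Thus $h=-\lambda(c/c_p)\nabla f$, with $c_p$ the
instantaneous heat capacity per baryon. The first term of (\ref{D}) gives
\be\label{cond}
\delta C_2\big|_{\kappa}=2\int d^4x\;\kappa\,(\nabla f)^2
\left(1-\frac{c}{c_p}\right).
\ee
This is the first order solution of
$\dot{\cal N}=-2(\kappa Q^2/nc_p)({\cal N}-c_p)$ for ${\cal N}=C_2/B_2$, which
is the Hydro+ equation at small $Q$ \cite{SY,ABSY}. The equilibrium
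enhancement $c_p\propto\xi^2$ reaches long wavelengths only through this term.

Now let $f$ vary on a large rapidity scale $\Delta y$ in Bjorken flow. Both
$\nabla\lambda$ and $h$ are of order $1/\Delta y$, so the conduction term is of
relative order $1/\Delta y^2$. To the same accuracy each element follows its
own Bjorken flow. Let $w(T_0)$ be the entropy per baryon produced in that
flow. Then
\[
\delta{\cal W}=\int dB\;\lambda f(1+\lambda f)\;
w\big((1+\lambda f)T_0\big).
\]
The integrand is $\lambda f/T_0$ times the function $Tw(T)$ evaluated at
$T=(1+\lambda f)T_0$. Differentiating $j$ times, we find
\be\label{slow}
\delta C_j=j\,B_j\,T_0^{\,j-2}\,
\frac{\partial^{\,j-1}}{\partial T_0^{\,j-1}}\big[T_0\,w(T_0)\big].
\ee

For ordinary viscosities this is a smooth baseline. For example, a conformal
fluid with constant $\eta/s$ which expands for a long time from $\tau_0$ has
$w=2(\eta/s)m/(T_0\tau_0)$, and so $\delta C_2/C_2=4(\eta/s)/(T_0\tau_0)$.

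Suppose instead that some contribution to $w$ is confined to a range of $T_0$.
Its contribution to the variance obeys the sum rule
\be\label{sumrule}
\int dT_0\;\frac{\delta C_2}{B_2}=0 ,
\ee
because the integrand is a total derivative. A peak in the viscous entropy
production therefore gives a peak {\em and} a dip of equal area in the
variance.

\section{Entropy Near the Critical Point: Work Done on the Sigma Field}

Near the critical point the modes with $Q\sim1/\xi$ relax slowly, and a bulk
viscosity no longer describes them. We first extend (\ref{master}) to such
modes. We then determine the sign of their effect for a passage of any speed,
and finally calculate its size.

Let $\psi(\lambda)=w\lambda+w_2\lambda^2/2+\ldots$ be the cumulant generating
function, per baryon, of the entropy which the critical modes produce in one
fluid element. From now on $w$ and $\delta$ refer to this critical
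contribution. The modes carry a fraction of order $1/(s\xi^3)$ of the entropy,
and we work to first order in their reaction on the flow. This requires
$|\partial w/\partial m|\ll1$.

At this order the modes are driven by the ideal flow. Given that flow, the
modes in distant elements are independent, so averaging $e^{S[\lambda]}$ over
them gives a factor $\exp\int dB\,\psi(\lambda)$. Thus (\ref{master}) holds
with
\be\label{masterc}
D\ \to\ D+\int dB\;\psi(\lambda),
\ee
where $\psi$ is evaluated on the history of each element. The modes need not
be Gaussian for this step. They also conduct heat. We include that effect in
$\kappa$, an approximation which concerns only the term that vanishes in a
wide acceptance.

In a wide acceptance, (\ref{tilt}) and (\ref{masterc}) give
\be\label{wide}
\delta C_j=B_j\,\frac{d^j}{d\lambda^j}\,\psi(\lambda;m_\lambda)
\Big|_{\lambda=0},\qquad
m_\lambda=m\big((1+\lambda)T_0,p_0\big)=m+c\lambda+\ldots
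\ee
For $j=2$ this is (\ref{intro}). For a slow passage
$\psi=\lambda(1+\lambda)w$, and we recover (\ref{slow}) and (\ref{sumrule}).
If the critical region is narrow in $m$, the term with the most derivatives
dominates:
\be\label{lead}
\delta C_j\simeq j\,B_j\,c^{\,j-1}\,
\frac{\partial^{\,j-1}w}{\partial m^{\,j-1}}\ .
\ee

To calculate $\psi$ we use Gaussian modes, as in Refs.~\cite{Raj,SY}. Let
$\sigma_Q$ be the real Fourier amplitudes of the critical field in an element
whose equilibrium entropy is $S$. The entropy at given amplitudes is
\be
S_+=S+\frac12\sum_Q\left(\ln\frac{a_Q}{2\pi}-a_Q\sigma_Q^2\right),\qquad
a_Q=Q^2+\xi^{-2},
\ee
normalized so that $\int d\sigma\,e^{S_+}=e^S$. We neglect the redshift of $Q$
during the passage. Each amplitude starts in equilibrium and obeys
\be\label{OU}
d\sigma_Q=-\Gamma_Q\sigma_Q\,dt+\sqrt{2\gamma_Q}\;d{\cal B}_Q ,\qquad
\gamma_Q=\Gamma_Q/a_Q ,
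\ee
with independent Brownian motions ${\cal B}_Q$. The variance
$\phi_Q=\langle\sigma_Q^2\rangle$ then obeys the Hydro+ equation
$\dot\phi_Q=-2\Gamma_Q(\phi_Q-1/a_Q)$.

Relaxation takes place at fixed energy, volume and baryon number, and so at
fixed $S$. Expansion at fixed amplitudes is reversible, and so conserves
$S_+$. It follows that $dS=\frac12\sum_Q(\sigma_Q^2-1/a_Q)\,da_Q$. When $\xi$
returns to its initial value, mode $Q$ has produced the entropy
\be
\Delta S_Q=\frac12\int\sigma_Q^2\;da_Q .
\ee
We call its mean $w_Q$ and its variance $w_{2,Q}$, so that
$nw=\int d^3Q\,w_Q/(2\pi)^3$ and likewise for $w_2$.

We describe a passage by
\be\label{passage}
\xi^{-2}(t)=M^2+g(t),
\ee
where $g$ starts at a constant $g_0$, falls monotonically to zero, and rises
monotonically back to $g_0$. It need be neither slow nor symmetric. The
largest equilibrium correlation length along the trajectory is $1/M$. We keep
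the dependence on $m$ only through $M^2$, neglecting that of $g$, $n$, $T$ and
$\eta$. On the crossover side, raising $m$ moves the trajectory away from the
critical point, so $dM^2/dm>0$.

We assume that $\Gamma_Q$ depends on time only through $\xi$, and that
\be\label{theta}
0\le\vartheta\le1,\qquad
\vartheta\equiv\left(\frac{\partial\ln\Gamma_Q}{\partial\ln a_Q}\right)_Q .
\ee
Relaxational and diffusive dynamics have $\vartheta=1$. The condition also
holds for Kawasaki's rate \cite{Kaw}, which is the one appropriate to a fluid:
\[
\Gamma_Q=\frac{TQ^3}{8\pi\eta}H(y),\qquad
H=y(1+y^2)+(1-y^4)\,{\rm arccot}\,y,\qquad y=\frac1{Q\xi}.
\]
Indeed $H'=4y^2(1-y\,{\rm arccot}\,y)\ge0$, while the derivative of
$H/(1+y^2)$ is $2y\,[\,y/(1+y^2)-{\rm arccot}\,y\,]\le0$.

Write $a_-=Q^2+M^2$ and $a_+=a_-+g_0$. We now prove that {\em for every
passage (\ref{passage}) and every rate obeying (\ref{theta}),}
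\be\label{ineq}
w_Q\ge0,\qquad
-\frac{\partial w_Q}{\partial M^2}\ge\frac{w_Q}{a_+},\qquad
w_{2,Q}\le2\left(\frac{a_+}{a_-}\right)^2w_Q .
\ee

We drop the label $Q$ on $a$, $\gamma$, $\Gamma$, $\phi$ and $\sigma$. Let
$t_-(l)$ and $t_+(l)$ be the times at which $g$ crosses the level $l$ on the
way down and on the way up. Then
\[
w_Q=\frac12\int_0^{g_0}dl\;[\phi(t_+)-\phi(t_-)] .
\]
Solving the equation for $\phi$ between these times gives
\[
\phi(t_+)-\phi(t_-)=\int_{t_-}^{t_+}dt\;2\gamma(t)\,
e^{-2\int_t^{t_+}\Gamma}\,J,\qquad J=1-a(t)\phi(t_-).
\]
Let $x=2\int_{t'}^{t_-}\Gamma$. We have
$\phi(t_-)=\int_{-\infty}^{t_-}dt'\,2\gamma(t')e^{-x}$ and
$1=\int_{-\infty}^{t_-}dt'\,2\gamma(t')a(t')e^{-x}$. Substituting both into
$J$, we obtain
\be\label{rep}
w_Q=2\int_0^{g_0}\!dl\int_{-\infty}^{t_-}\!dt'\int_{t_-}^{t_+}\!dt\;
[g(t')-g(t)]\;\gamma(t')\gamma(t)\;
e^{-2\int_{t'}^{t_-}\Gamma-2\int_t^{t_+}\Gamma}.
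\ee
In this domain $g(t')\ge l\ge g(t)$, which proves the first inequality.

The bracket and the limits in (\ref{rep}) do not depend on $M$. By
(\ref{theta}), each remaining factor is a nonincreasing function of $M^2$. For
the second inequality it is therefore enough to show that
$-\partial J/\partial M^2\ge J/a_+$. Write $J=\int_0^\infty dx\,e^{-x}P(x)$,
where $P=1-a(t)/a(t')$ is nonnegative and nondecreasing in $x$.
Differentiating $\gamma(t')e^{-x}$ at fixed $t'$ and using $a\le a_+$ gives
\[
-\frac{\partial J}{\partial M^2}\ge\frac1{a_+}\int_0^\infty dx\,e^{-x}P(x)
\left[1-\vartheta(x)+\int_0^x\vartheta(x')\,dx'\right].
\]
We exchange the integrals in the last term. Since $P$ is nondecreasing,
$\int_{x'}^\infty e^{-x}P\,dx\ge e^{-x'}P(x')$. The last term therefore
contributes at least as much as the term $-\vartheta(x)$ removes, and what
remains is $J/a_+$.

For the third inequality we use $z=2\int^t\Gamma$ as the time. By (\ref{OU}),
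the deviation $Y=\sigma^2-\phi$ obeys
$dY=-Y\,dz+2\sigma a^{-1/2}d{\cal B}$, with ${\cal B}$ a Brownian motion in
$z$. Therefore
\[
\Delta S_Q-w_Q=\int U\sigma a^{-1/2}\,d{\cal B},\qquad
U(z)=\int_z^\infty e^{z-z'}\,da(z').
\]
Since $\phi$ is a weighted average of earlier values of $1/a$, it is at most
$1/a_-$. Hence
\[
w_{2,Q}=\int dz\;U^2\,\frac{\phi}{a}\le\frac1{a_-^2}\int dz\;U^2 .
\]
Parseval's identity gives
$2\int U^2dz=\iint_{z'<z}e^{z'-z}[a(z)-a(z')]^2$, because both sides weight
the power spectrum of $a-a_+$ by $2\omega^2/(1+\omega^2)$. On the other hand,
an integration by parts gives
\[
w_Q=\frac12\int dz\,(a\phi-1)
=\frac12\iint_{z'<z}e^{z'-z}\,(\rho-1-\ln\rho),\qquad
\rho=\frac{a(z)}{a(z')} .
\]
We could add the logarithm because its integral over $z$ at fixed $z-z'$
vanishes. By Taylor's theorem,
$\rho-1-\ln\rho\ge[a(z)-a(z')]^2/(2a_+^2)$. Thus
$w_Q\ge\int U^2dz/(2a_+^2)$, which completes the proof of (\ref{ineq}).

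Inserting (\ref{ineq}) into (\ref{intro}), we find on the crossover side
\be\label{dip}
\frac{\delta C_2}{C_2}\le-\frac2n\int\frac{d^3Q}{(2\pi)^3}\;w_Q
\left[\frac1{a_+}\frac{dM^2}{dm}
-\frac1c\left(\frac{a_+}{a_-}\right)^2\right].
\ee
For any given passage the right side is negative once $c\,dM^2/dm$ is large
enough. It suffices that $c\,dM^2/dm>a_+^3/a_-^2$ for all the modes retained.
{\em A narrow critical region reduces the variance on the crossover side.}

Equation (\ref{rep}) also determines the signs of the higher cumulants.
Suppose that $\Gamma=\gamma_1a+\gamma_2a^{1/2}$, with nonnegative coefficients
depending only on $Q$. This includes relaxational and diffusive dynamics. It
also includes the usual approximation $\Gamma=TQ^2a^{1/2}/(6\pi\eta)$ to
Kawasaki's rate. Then $\gamma$ and $\partial\Gamma/\partial M^2$ are
completely monotone in $M^2$, meaning that they are nonnegative and their
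successive derivatives alternate in sign. By the Leibniz rule the same is true
of the exponential in (\ref{rep}), and of the whole integrand. Hence
\be\label{CM}
\left(-\frac{\partial}{\partial M^2}\right)^{\!\ell}w\ge0
\qquad\hbox{for all }\ell .
\ee
At leading order in $dM^2/dm$, the change (\ref{lead}) of the $j$th cumulant
thus has the sign $(-1)^{j-1}$ on the crossover side, at any speed.

The noise obeys a sharper bound when $g(t)=g(-t)$:
\be\label{sym}
2w_Q\le w_{2,Q}\le2w_Q+4w_Q^2 .
\ee
To see this, let $Z(\lambda)=\langle e^{\lambda\Delta S_Q}\rangle$. Crooks'
theorem \cite{Crooks} states that, for a cyclic protocol which starts in
equilibrium and is its own time reverse, the probabilities of $\Delta S$ and
$-\Delta S$ are in the ratio $e^{\Delta S}$. Thus $Z(\lambda)=Z(-1-\lambda)$,
and $Z$ is finite on $[-1,0]$. Since $\Delta S_Q$ is a trace class quadratic
form in Gaussian variables, $Z^{-2}=\prod_i(1-\lambda/\lambda_i)$ with real
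$\lambda_i$. By the symmetry, each zero $\lambda_i>0$ is paired with a zero at
$-1-\lambda_i$. Multiplying the paired factors gives
\[
\ln Z=-\frac12\sum_{\lambda_i>0}\ln\left[1-2\omega_i\lambda(1+\lambda)\right],
\qquad \omega_i=\frac1{2\lambda_i(1+\lambda_i)}>0 .
\]
So $w_Q=\sum\omega_i$ and $w_{2,Q}=2\sum\omega_i+4\sum\omega_i^2$, and
(\ref{sym}) follows.

We turn to the size of the effect. Near its minimum a smooth $g$ is
generically a parabola, so we take $g=bt^2$, understood as the limit
$g_0\to\infty$. If $\gamma_Q$ does not depend on $\xi$, then
\[
\phi(t)=2\gamma\int_0^\infty du\;
\exp\left\{-2\gamma u\left[a_-+b\,(t-u/2)^2+bu^2/12\right]\right\}.
\]
The integral $w_Q=\int bt\,\phi\,dt$, taken with symmetric limits, is Gaussian
in $t$. With $x=2\gamma u$ we find
\be\label{parab}
w_Q=\frac{\sqrt{\pi b}}{4\gamma_Q}\int_0^\infty dx\;x^{1/2}
\exp\left[-(Q^2+M^2)x-\frac{bx^3}{48\gamma_Q^2}\right]
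\ \le\ \frac{\pi}{\sqrt3}\ .
\ee
The bound results from dropping the first term in the exponent. Together with
(\ref{sym}) it gives
\be\label{R}
2w\le w_2\le\left(2+\frac{4\pi}{\sqrt3}\right)w<9.3\,w ,
\ee
even for a trajectory which touches the critical point.

To obtain a closed form we choose $\gamma_Q=TQ/(16\eta)$, the value of
Kawasaki's coefficient for $Q\xi\gg1$. The finite duration of the passage then
enters through a single wave number,
\be
k=\left(\frac{16\,b\,\eta^2}{3\,T^2}\right)^{1/8}.
\ee
The momentum integral of (\ref{parab}) follows from
$\int_0^\infty Q\,dQ\,e^{-Q^2x-k^8x^3/Q^2}=k^4xK_1(2k^4x^2)$, where $K_1$ is
the modified Bessel function. The result is
\be\label{Phi}
nw=k^3\,\Phi(M^2/k^2),\qquad
\Phi(x)=\frac{\sqrt3}{2\pi^{3/2}}\int_0^\infty dy\;y^{3/2}K_1(2y^2)\,e^{-xy}.
\ee
For a slow passage, $x\gg1$ and $\Phi\simeq\sqrt3/(4\pi\sqrt x)$. At $x=0$ the
Mellin transform of $K_1$ gives
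\be
(-1)^\ell\,\Phi^{(\ell)}(0)=\frac{\sqrt3}{16\pi^{3/2}}\;
\Gamma\!\left(\frac{1+2\ell}{8}\right)\Gamma\!\left(\frac{9+2\ell}{8}\right),
\ee
where $\Gamma$ is now Euler's function. For $\ell=0,1,2,3$ the values are
$0.138$, $0.041$, $0.025$ and $0.020$. Each $|\Phi^{(\ell)}|$ is largest at
$x=0$. The signal therefore saturates by itself, and no upper limit on $\xi$
has to be imposed by hand.

How does the signal grow with Ising exponents, before it saturates? Here we
offer only a scaling estimate. For a slow passage,
$w_Q=\int dt\,\dot a^2/(4\Gamma a^2)$. With the approximate Kawasaki rate this
gives the critical bulk viscosity \cite{bulk,SY} in the form
\[
nw=\frac{2\eta}{\pi T}\int dt\,\left(\frac{\dot\xi}{\xi}\right)^2 .
\]
If $\xi$ stays near its maximum for a time $t_c$ and over a range $\Delta m$,
then $|\partial w/\partial m|\propto1/(t_c\Delta m)$. At a given expansion
rate, $t_c\Delta m$ is proportional to the area of this region in the plane of
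the densities. That area scales as $\xi^{-(1-\alpha+\beta)/\nu}$. We thus
expect the signal to grow roughly as $\xi^{1.9}$. This is nearly the power in
(\ref{old}), but $\xi$ is now the largest correlation length along the
trajectory, not the one at freeze-out.

\section{Pions From the Produced Entropy}

We now translate these results into pion observables. We first treat the
transverse flow as a fixed blue shift, following Ref.~\cite{Raj}, and
afterwards explain what changes when it is dynamical.

Let freeze-out be defined by a local condition, such as a fixed energy
density. The thermodynamic state on the freeze-out surface then depends only
on $m$. So do the number $r(m)$ of charged pions per baryon and their mean
transverse momentum $\bar p(m)$. Both are properties of the noncritical
resonance gas.

Take $f$ to be the probability that a pion from a given element is accepted.
At given long wavelength fields, the expected $p_T$ of an event deviates from
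$\bar p$ by $\bar p\,'(m)\,(S[f]-\langle S[f]\rangle)/B_1$. Since $p_T$ is
intensive and the background is uniform, a displacement of the fluid relative
to the acceptance does not contribute at linear order. The law of total
variance, with $\langle N\rangle=rB_1$, gives
\be
F=F_0+A\,\frac{C_2+\delta C_2}{C_2},\qquad
A=r\,c\,\frac{B_2}{B_1}\left(\frac{\bar p\,'(m)}{v_{\rm inc}}\right)^2 .
\ee
Here $F_0$ is the contribution of the fluctuations at fixed long wavelength
fields. By our third assumption it is not critical. The factor by which the
critical modes multiply $F$ in a wide acceptance is therefore
\be\label{Fnew}
F_\sigma=1+\frac AF\left(2\,\frac{\partial w}{\partial m}+\frac{w_2}{c}\right).
\ee
The coupling $G$ has disappeared, because the pions learn of the critical
point only through the entropy. The hydrodynamic part of the variance of the
pion to baryon ratio, $r'(m)^2C_2/B_1^2$, changes by the fraction
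(\ref{intro}) itself.

For an estimate we take $T=140$ MeV, $s=2.5\ {\rm fm}^{-3}$ and
$\eta=0.4\ {\rm fm}^{-3}$ during the passage. We let $\xi^{-2}$ rise by
$1\ {\rm fm}^{-2}$ within $3$ fm of its minimum, which gives
$k\approx0.8\ {\rm fm}^{-1}$. With $m=15$, $c=100$, $r=1.3$, $B_2\approx B_1$,
$v_{\rm inc}/\bar p=0.66$ and $d\ln\bar p/d\ln m=0.2$, we get $A\approx0.05$.
These inputs are illustrative and are not fitted. The first term of
(\ref{Fnew}), evaluated with (\ref{Phi}), gives
\be\label{number}
F_\sigma\simeq1-0.013\left(\frac{A/F}{0.05}\right)
\left(\frac{k}{0.8\ {\rm fm}^{-1}}\right)
\left(\frac{2.5\ {\rm fm}^{-3}}{s}\right)
\left(\frac{dM^2/d\ln m}{10\ {\rm fm}^{-2}}\right)
\frac{\Phi'(M^2/k^2)}{\Phi'(0)}\ .
\ee
The last factor lies between zero and one. At $M=0$ the reference values
correspond to $\delta C_2/C_2=-0.26$, although the entropy has grown by only
$3\%$.

The least certain input is the width of the critical region. Our reference
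value means that $1/M$ falls to $1$ fm when $m$ is $10\%$ above its critical
value. By (\ref{R}), the noise adds between about $0.01$ and $0.04$ to
$\delta C_2/C_2$. The smooth dependence on $m$ which we neglected contributes
of order $2w/m\approx0.06$. For a critical region three times wider, these
corrections would be comparable with the leading term.

The conduction term must also be kept in present acceptances. With
$\kappa/(nc)\sim0.5$ fm acting for $6$ fm, and
$|\nabla f|\sim f/(4\ {\rm fm})$, Eq.~(\ref{cond}) contributes up to about
$+0.4$ to $\delta C_2/C_2$. The two effects can be told apart by varying the
acceptance, since (\ref{cond}) falls as it widens while (\ref{Fnew}) remains.

Finally, let the transverse flow be dynamical, and let $X$ be any smooth
observable of the final flow. The critical modes act on the fluid as a bulk
pressure $\Pi$, and (\ref{balance}) shows that $\Pi\theta=-nT\,dm/dt$. If the
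passage is short compared with the time scale of the flow, the impulse
$\int\Pi\,dt$ on an element is proportional to the entropy produced in it. To
first order, $X$ then changes by the sum of these entropies weighted by a
response function ${\cal R}$ of the ideal flow.

The argument which led to (\ref{masterc}) now gives
$\delta\ln\langle e^{\lambda X}\rangle=\int dB\,\psi(\lambda{\cal R})$,
evaluated in the ensemble reweighted by $e^{\lambda X}$. In that ensemble $m$
is shifted by $\lambda\,{\rm Cov}(X,m)+O(\lambda^2)$. Provided the ideal flow
depends smoothly on $m$, a narrow critical region therefore gives
\be\label{general}
\delta C_j(X)\simeq j\int dB\;{\cal R}\;[{\rm Cov}(X,m)]^{\,j-1}\,
\frac{\partial^{\,j-1}w}{\partial m^{\,j-1}}\ .
\ee
This holds in any geometry, and for nonthermal initial fluctuations as well.
All observables thus measure derivatives of the same function $w(m)$. We have
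not calculated ${\cal R}$ for $p_T$ with a dynamical radial flow. It changes
the coefficient $A$ in (\ref{Fnew}), and we have not shown that this
coefficient stays positive.

\section{Outlook}

Conservation laws remove the equilibrium signal (\ref{old}) from a wide
acceptance, but the entropy produced near the critical point leaves another
one. At first order in dissipation, Eqs.~(\ref{D}), (\ref{master}) and
(\ref{masterc}) contain both effects for all cumulants. Evaluating them
requires only ideal flows with modified initial temperatures, together with
the statistics of the critical modes along each flow line. The new signal does
not require freeze-out near the critical point. Its maxima also occur at
different energies for different observables: the mean multiplicity follows
$w$, the variance its first derivative, and the third cumulant its second
derivative.

Two calculations remain before a comparison with data. The first is to
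evaluate (\ref{general}) in a realistic flow, where the spread of $m$ across
the fireball will smooth the signal. The second is to obtain $\psi$ beyond the
Gaussian model, and especially for trajectories which enter the coexistence
region, as nearby isentropes can \cite{PSSY}. Our inequalities do not cover
those trajectories.

STAR has reported a dip in the energy dependence of transverse momentum
correlations in central collisions \cite{STAR}. It has been attributed to the
changing mixture of mesons and baryons \cite{RSB}, and to equilibrium
temperature fluctuations near a critical point \cite{Liu}. We make no claim to
explain it. Sigma exchange in equilibrium can only increase $F$, and
(\ref{Fnew}) shows that the same critical modes can decrease it once they have
been driven through the critical region. A dip with this origin would persist
as the acceptance is widened. It would also appear in the fluctuations of the
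pion to baryon ratio, on the high energy side of a small excess in the number
of pions per baryon.

\begin{thebibliography}{99}

\bibitem{Raj} K. Rajagopal, {\em How to find the QCD critical point},
MIT-CTP-2848 (1999).

\bibitem{SRS} M. Stephanov, K. Rajagopal and E. Shuryak,
Phys. Rev. Lett. {\bf 81}, 4816 (1998); Phys. Rev. D {\bf 60}, 114028 (1999).

\bibitem{BR} B. Berdnikov and K. Rajagopal,
Phys. Rev. D {\bf 61}, 105017 (2000).

\bibitem{Ste} M. Stephanov, Phys. Rev. Lett. {\bf 102}, 032301 (2009);
{\bf 107}, 052301 (2011).

\bibitem{MVY} S. Mukherjee, R. Venugopalan and Y. Yin,
Phys. Rev. C {\bf 92}, 034912 (2015).

\bibitem{ME} M. Pradeep and M. Stephanov,
Phys. Rev. Lett. {\bf 130}, 162301 (2023);
J. Karthein, K. Rajagopal, M. Pradeep, M. Stephanov and Y. Yin,
Phys. Rev. D {\bf 113}, 074010 (2026).

\bibitem{SonSte} D. T. Son and M. Stephanov,
Phys. Rev. D {\bf 70}, 056001 (2004).

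\bibitem{SY} M. Stephanov and Y. Yin, Phys. Rev. D {\bf 98}, 036006 (2018).

\bibitem{ABSY} X. An, G. Ba\c{s}ar, M. Stephanov and H.-U. Yee,
arXiv:1912.13456; Phys. Rev. Lett. {\bf 127}, 072301 (2021);
arXiv:2212.14029.

\bibitem{ABS} X. An, G. Ba\c{s}ar and M. Stephanov, arXiv:2604.14110;
G. Ba\c{s}ar and S. Song, arXiv:2604.27730.

\bibitem{review} M. Pradeep, arXiv:2608.01957.

\bibitem{cons} M. Sakaida, M. Asakawa, H. Fujii and M. Kitazawa,
Phys. Rev. C {\bf 95}, 064905 (2017);
Y. Akamatsu, D. Teaney, F. Yan and Y. Yin,
Phys. Rev. C {\bf 100}, 044901 (2019);
M. Pradeep, K. Rajagopal, M. Stephanov and Y. Yin,
Phys. Rev. D {\bf 106}, 036017 (2022).

\bibitem{bulk} A. Onuki, Phys. Rev. E {\bf 55}, 403 (1997);
M. Martinez, T. Sch\"afer and V. Skokov, arXiv:1906.11306.

\bibitem{mean} F. Karsch, D. Kharzeev and K. Tuchin,
Phys. Lett. B {\bf 663}, 217 (2008);
A. Monnai, S. Mukherjee and Y. Yin, arXiv:1606.00771.

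\bibitem{KMS} J. Kapusta, B. M\"uller and M. Stephanov,
Phys. Rev. C {\bf 85}, 054906 (2012).

\bibitem{KT} J. Kapusta and J. Torres-Rincon,
Phys. Rev. C {\bf 86}, 054911 (2012).

\bibitem{HKM} T. Hirano, R. Kurita and K. Murase, arXiv:1809.04773.

\bibitem{BDKP} G. Bunin, L. D'Alessio, Y. Kafri and A. Polkovnikov,
Nature Phys. {\bf 7}, 913 (2011).

\bibitem{GGM} M. Ga\'zdzicki, M. Gorenstein and St. Mr\'owczy\'nski,
Phys. Lett. B {\bf 585}, 115 (2004).

\bibitem{work} T. Speck, J. Phys. A {\bf 44}, 305001 (2011);
Y. Qiao, R. Xu and H. T. Quan, arXiv:2606.30503.

\bibitem{CGL} M. Crossley, P. Glorioso and H. Liu, JHEP {\bf 09}, 095 (2017).

\bibitem{Kaw} K. Kawasaki, Ann. Phys. {\bf 61}, 1 (1970).

\bibitem{Crooks} G. E. Crooks, Phys. Rev. E {\bf 60}, 2721 (1999).

\bibitem{PSSY} M. Pradeep, N. Sogabe, M. Stephanov and H.-U. Yee,
Phys. Rev. C {\bf 109}, 064905 (2024).

\bibitem{STAR} STAR Collaboration, {\em Non-monotonicity of transverse
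momentum correlations in Au+Au collisions at RHIC} (2026); see also the
overview arXiv:2612.12520.

\bibitem{RSB} T. Reichert, J. Steinheimer and M. Bleicher, arXiv:2606.03294.

\bibitem{Liu} H. Liu, P. Wu, H.-M. Liu and P.-C. Chu, arXiv:2607.19275.

\end{thebibliography}

\end{document}
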